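# The price of shuffling in finite-sum optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incremental methods are usually run in shuffled passes through the data, but their best guarantees assume sampling with replacement. We determine what the restriction to passes costs.

For smooth nonconvex sums of $n$ terms, the complexity of shuffling methods is $\Theta(n^{2/3}L\Delta/\varepsilon^2)$. The upper bound improves the previous $O(nL\Delta/\varepsilon^2)$. The lower bound holds for every randomized algorithm and every ordering rule, so shuffling is worse than sampling with replacement by a factor of order $n^{1/6}$.

For strongly convex composite sums of convex terms there is no such loss: random reshuffling attains the accelerated complexity $O((n+\sqrt{n\kappa})\log(1/\varepsilon))$. We also prove that unmodified Finito/MISO with reshuffling has complexity $O((n+\kappa)\log(1/\varepsilon))$.

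## 1. Introduction and results

Consider
$$\min_{x\in\mathbb R^d}\ \varphi(x)=F(x)+g(x),\qquad F=\frac1n\sum_{i=1}^n f_i ,$$
where each $f_i$ is $L$-smooth (its gradient is $L$-Lipschitz) and $g$ is proper and lower semicontinuous. We write $\Delta$ for a bound on the initial objective gap. For $\mu$-strongly convex problems, $\kappa=L/\mu$.

Latafat, Themelis and Patrinos [1] analyzed Finito/MISO [2, 3] on this problem, with nonconvex components and with both random and shuffled sampling. They note that shuffling is effective in practice, yet their shuffled rate is a factor $n$ worse than their randomized one. Similar gaps occur throughout the theory of variance reduction. We show which of them are real.

### The model

A *visit* to component $i$ is a sequence of adaptive queries $x\mapsto(f_i(x),\nabla f_i(x))$. A *pass* consists of $n$ visits, one to each component. A *shuffling method* is an algorithm that works in passes.

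The method may be randomized, has unlimited memory, and may choose the order within each pass adaptively. It may make up to $q$ queries per visit, where $q$ is arbitrary but independent of the dimension. Its cost is the number of visits.

This covers cyclic, shuffle-once, greedy and randomly reshuffled methods. A full gradient counts as one pass. *Random reshuffling* (RR) draws an independent uniform permutation for each pass.

### Best previous results

**Nonconvex sums.** With replacement, SPIDER [4] finds an $\varepsilon$-stationary point at cost $O(n+\sqrt nL\Delta/\varepsilon^2)$. Peng, Tang and Jia [5] recently proved this optimal for individually smooth components. For shuffling methods, the best bound under smoothness alone that we know of is $O(nL\Delta/\varepsilon^2)$ [6, 7], the same as gradient descent. Lower bounds for reshuffling such as [8, 9] concern the SGD update. We know of no earlier result separating all shuffling methods from sampling with replacement.

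**Convex sums.** We omit the factor $\log(1/\varepsilon)$. With replacement, Finito/MISO costs $O(n+\kappa)$ [10]. Accelerated methods cost $O(n+\sqrt{n\kappa})$ [11], which is optimal for $\kappa\ge n$ [12].

For shuffled Finito/MISO, the bound in [1] is $O(n^2\kappa)$. The best known bound is $O(n\kappa)$ [13, 14], and closing the gap is left open in [14]. Other shuffled variance-reduced methods are analyzed in [6, 7], and in [15] for least squares.

Two results from 2026 are close in spirit to our convex theorems. Liu [9] showed that reshuffled SGD matches SGD on smooth convex sums. Applied to shifted components, his theorem also gives $O(n+\kappa)$ for SVRG when $g=0$. Li and Sun [16] showed that permuted coordinate descent matches randomized coordinate descent.

### New results

The constants $c,c',C,n_0$ and those in $O(\cdot)$ are absolute.

**Theorem 1 (lower bound).** Let $n\ge8$, $g=0$ and $L,\Delta,\varepsilon>0$. Consider any shuffling method that makes $K$ passes, where
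$$1\le K\le \frac{c\,L\Delta}{n^{1/3}\varepsilon^2}.$$
There are a dimension and $L$-smooth functions $f_1,\dots,f_n$ with $F(0)-\min F\le\Delta$ for which its output satisfies $\|\nabla F(\hat x)\|>2\varepsilon$ with probability at least $0.9$.

**Theorem 2 (matching upper bound).** Let the $f_i$ and $g$ be possibly nonconvex, with $\varphi(x_0)-\inf\varphi\le\Delta$. There is a proximal RR method, with at most two gradients per visit, whose output after $2T$ passes satisfies
$$\mathbb E\operatorname{dist}\big(0,\hat\partial\varphi(\hat x)\big)^2\le\frac{169\,L\Delta}{\lfloor n^{1/3}\rfloor\,T}.$$
Here $\hat\partial$ is the regular subdifferential.

Thus, for small $\varepsilon$, the optimal cost is $\Theta(n^{2/3}L\Delta/\varepsilon^2)$ with shuffling and $\Theta(n^{1/2}L\Delta/\varepsilon^2)$ with replacement. No ordering rule beats RR by more than a constant factor.

**Theorem 3 (no loss under convexity).** Let the $f_i$ and $g$ be convex, and let $x^*$ minimize $\varphi$, with value $\varphi^*$. There is a proximal RR method, with at most two gradients per visit, whose output after $2T$ passes satisfies
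$$\mathbb E\varphi(\hat x)-\varphi^*\le\frac{8(\varphi(x_0)-\varphi^*)+56L\|x_0-x^*\|^2/n}{(T+3)^2}.$$
If $\varphi$ is $\mu$-strongly convex, restarting reaches relative accuracy $\varepsilon$ at cost $O((n+\sqrt{n\kappa})\log(1/\varepsilon))$.

For $g=0$, Finito/MISO stores vectors $s_1,\dots,s_n$ and their mean $z$. On visiting $i$ it sets $s_i\leftarrow z-\alpha\nabla f_i(z)$ and updates the mean.

**Theorem 4 (Finito/MISO).** Let the $f_i$ be convex, $g=0$, and $F(x)-F(x^*)\ge\frac\mu2\|x-x^*\|^2$ for all $x$. Suppose $n\ge n_0$ and $0<\alpha\le cn/L$. After $T$ passes of RR,
$$\mathbb E\|z-x^*\|^2\le C e^{-c'\min(1,\alpha\mu)T}\cdot\frac1n\sum_i\|s_i^{\rm init}-x^*+\alpha\nabla f_i(x^*)\|^2 .$$
For $\alpha=cn/L$ the cost is $O((n+\kappa)\log(1/\varepsilon))$.

This stepsize is of order $n$ times larger than those allowed in [1, 13, 14].

Notation below is local to each section. Positive parts and inequalities between vectors are coordinatewise.

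## 2. Proof of Theorem 1

We use a randomly rotated chain with a soft projection, as in [12, 17]. What is new is the structure of each stage of the chain. A stage has four steps.

1. **Collect.** Progress requires the gradients of about $n^{2/3}$ distinct components.
2. **Select.** The objective reads from the iterate which components were used.
3. **Encode.** It maps that set of components to a coordinate of its own.
4. **Lock.** Only members of that set can reveal the next stage.

Those members have already been visited, so the method must wait for another pass. A set of $n^{2/3}$ components can carry the lock if each is weighted by $n^{1/3}$. We implement all four steps with smoothness $O(n^{1/3})$ and without creating stationary points.

### 2.1 Building blocks

First let $n=m^3$ with $m\ge2$, and put $k=m^2$. Partition $[n]$ into groups $I_1,\dots,I_k$ of size $m$, and let $\ell(i)$ be the group of $i$. Let $\mathcal S=\{S\subseteq[n]:|S|\ge k/8\}$. One stage has variables
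$$\xi=(a,c,y,z,w)\in E:=\mathbb R^k\times\mathbb R^n\times\mathbb R^n\times\mathbb R^{\mathcal S\times\{\pm\}}\times\mathbb R .$$
Put $D=\dim E$. Absolute constants $\rho\in(0,1]$ and $R\ge1$ will be fixed in Lemma 4. Until then, $O(\cdot)$ does not depend on them. Set $r=\rho/m$ and $\theta=r/(2nD)$.

**The relay.** For vectors of dimension at most $D$, define
$$H(v)=\int_0^{\|v_+\|}\min(s/r,1)\,ds,\qquad B(v)=\int_0^{\|v_+\|}\min\big(s/r,1,(2-s)_+\big)\,ds,$$
$$\Lambda(p,y)=H(3rp-y-\theta\mathbf 1)-B(y-\theta\mathbf 1).$$
Both $H$ and $B$ are nonnegative, $1$-Lipschitz and $(1/r)$-smooth. Their gradients are nonnegative multiples of $v_+$, and $B\le2$.

**Lemma 1.**

(a) We have $\Lambda\ge-2$ and $\|\nabla_y\Lambda\|\le2$. If a map $P$ is $O(m)$-Lipschitz with $O(m^2)$-Lipschitz derivative, then $\Lambda(P(x),y)$ is $O(m/\rho)$-smooth and its $x$-gradient has norm $O(\rho)$.

(b) If $\|p_+\|\ge1$, $o\ge0$ and $\|\nabla_y\Lambda(p,y)-o+y/2\|<1/2$, then $\|y_+\|>1$.

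(c) $\Lambda$ does not depend on $(p_j,y_j)$ as long as $p_j\le\theta/3$ and $|y_j|\le\theta/2$.

*Proof.* Part (a) follows from the chain rule. In (c), both positive parts vanish in coordinate $j$.

For (b), suppose $\|y_+\|\le1$. If $\|(y-\theta\mathbf 1)_+\|\ge r$, then $\|\nabla B\|=1$. Otherwise
$$\|(3rp-y-\theta\mathbf 1)_+\|\ge3r-r-2\theta\sqrt D\ge r,$$
so $\|\nabla H\|=1$. In both cases $s=o-\nabla_y\Lambda=o+\nabla H+\nabla B$ is nonnegative and has norm at least $1$. Projecting onto $s/\|s\|$ gives $\|s-y/2\|\ge1-\|y_+\|/2\ge1/2$, a contradiction. ∎

**The selector.** For $b\in\mathbb R^m$, define
$$\tau(b)=2+\max_{p\ge0,\ \sum p_j\le1}\Big\{\langle p,b-2\cdot\mathbf 1\rangle-\tfrac12\|p\|^2\Big\},\qquad P(b)=2\sqrt m\,(b-\tau(b)\mathbf 1).$$
The maximizer is $p=(b-\lambda\mathbf 1)_+$, where $\lambda\ge2$ is the least number with $\sum_j(b_j-\lambda)_+\le1$. Substituting gives $\tau=\lambda+\|p\|^2/2$. Also $\nabla\tau=p$, which is a Euclidean projection and hence $1$-Lipschitz.

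**Lemma 2.** The map $(a,c)\mapsto P(a\mathbf 1+c)$ on $\mathbb R\times\mathbb R^m$ is $O(m)$-Lipschitz with $O(m^2)$-Lipschitz derivative. If $\max_jb_j\ge3$, then $\|P(b)_+\|\ge1$.

*Proof.* The linear map $(a,c)\mapsto a\mathbf 1+c$ has norm $\sqrt{m+1}$. The function $\tau(a\mathbf 1+c)$ is therefore $(m+1)$-smooth, and its gradient $(\sum p_j,p)$ has norm at most $\sqrt2$. This gives the first claim.

If $\max b_j\ge3$, then $\sum p_j=1$, so $\|p\|\ge m^{-1/2}$. Since $\langle p,b-\tau\mathbf 1\rangle=\|p\|^2/2$, we get $\|(b-\tau\mathbf 1)_+\|\ge\|p\|/2$. ∎

**The encoder.** For $Y\in\mathbb R^n$, write $Y_{[\ell]}$ for its restriction to $I_\ell$. For $S\in\mathcal S$, define
$$Z_{S,\pm}(Y)=\pm\,3\,\frac{\prod_{i\in S}Y_i}{\prod_{i=1}^n\sqrt{1+(|Y_i|-\theta)_+^2}} .$$

**Lemma 3.** The map $Z$ is $O(1)$-Lipschitz with $O(1)$-Lipschitz derivative. If $\|Y_{[\ell]}\|\ge1$ for at least $k/2$ groups, then $\|Z(Y)_+\|\ge1$.

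*Proof.* Let $\omega(s)=(1,s)/\sqrt{1+(|s|-\theta)_+^2}\in\mathbb R^2$. The coordinates of $Z$ are $\pm3$ times coordinates of $\Psi(Y)=\bigotimes_i\omega(Y_i)$. The curve $\omega$ is $C^1$ and piecewise smooth, with $\omega',\omega''=O(1)$.

Put $\nu=\|\omega\|^2$. It equals $1+s^2$ for $|s|\le\theta$, and $1+(2u\theta+\theta^2)/(1+u^2)$ for $|s|=\theta+u$ with $u\ge0$. Hence $\nu=1+O(\theta)$ and $\nu'=O(\theta)$.

For a unit vector $h\in\mathbb R^n$ and complex $\zeta$ with $|\zeta|=1$,
$$\Big\|\bigotimes_i\big(\omega(Y_i)+\zeta h_i\omega'(Y_i)\big)\Big\|^2=\prod_i\big(\nu(Y_i)+\operatorname{Re}\zeta\,h_i\nu'(Y_i)+h_i^2\|\omega'(Y_i)\|^2\big)\le e^{O(n\theta+1)}=O(1).$$
By Cauchy's estimate, the coefficients of this tensor-valued polynomial in $\zeta$ have norm $O(1)$.

The derivative of $\Psi$ in direction $h$ is the coefficient of $\zeta$. The second derivative exists off finitely many hyperplanes. It equals twice the coefficient of $\zeta^2$, plus $n$ terms containing $h_i^2\omega''(Y_i)$ whose norms sum to $O(1)$. Polarization gives the first claim.

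For the second, form a random set $\mathbf S$ by including each $i$ independently with probability $Y_i^2/(1+Y_i^2)$. Then $\|Z_+\|^2\ge9\Pr(|\mathbf S|\ge k/8)$. Each group with $\|Y_{[\ell]}\|\ge1$ contributes at least $1/2$ to $M=\mathbb E|\mathbf S|$. Hence $M\ge k/4\ge1$ and $\mathbb E|\mathbf S|^2\le M^2+M\le2M^2$. The Paley–Zygmund inequality gives $\Pr(|\mathbf S|\ge M/2)\ge1/8$. ∎

**The lock.** With $\tilde z=(z-\theta\mathbf 1)_+$, define
$$N_i(z)=\frac{1}{1+\|\tilde z\|^2}\sum_{S\in\mathcal S,\ S\ni i}\ \sum_\pm\frac n{|S|}\,\tilde z_{S,\pm}^2,\qquad N=\frac1n\sum_iN_i=\frac{\|\tilde z\|^2}{1+\|\tilde z\|^2}.$$
The weights $n/|S|$ are at most $8m$. So, as a function of $\tilde z$, $N_i$ has value, gradient and Hessian of size $O(m)$. Each partial derivative vanishes where its own coordinate is zero, so composing with the positive part preserves smoothness. Thus $N_i$ is $O(m)$-bounded, $O(m)$-Lipschitz and $O(m)$-smooth in $z$. Also $\nabla N\ge0$ and $\|\nabla N\|\le1$.

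### 2.2 The instance

Let $u_i\in E$ be given by $\langle u_i,\xi\rangle=a_{\ell(i)}+c_i$. Set
$$b_i=m\langle u_i,\xi\rangle,\qquad Y=my,\qquad Q_\ell(\xi)=\tfrac1k\Lambda\big(P(b_{[\ell]}),Y_{[\ell]}\big).$$
The $Q_\ell$ involve disjoint variables, and $k=m^2$. By Lemmas 1 and 2, any sum of distinct $Q_\ell$ is $O(m/\rho)$-smooth. Its $(a,c)$-gradient is $O(\rho)$, and its $y$-gradient has norm at most $2$. By Lemmas 1 and 3, $\Lambda(Z(my),z)$ is $O(m/\rho)$-smooth and its $y$-gradient is $O(\rho)$.

Fix a smooth nondecreasing function $A$ that is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. On $E^K$, with superscripts denoting stages and $w^0=1$, define
$$h_i(\xi)=\sum_{t=1}^K\Big[-A(w^{t-1})\big(6R+2m\langle u_i,\xi^t\rangle\big)+\frac k{k-1}\sum_{\ell\ne\ell(i)}Q_\ell(\xi^t)+\Lambda(Z(Y^t),z^t)-10N_i(z^t)(2+\arctan w^t)\Big].$$
Component $i$ omits its own group's selector. This prevents it from adding itself to the encoded set during its own visit.

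Let $\bar u_\ell$ be the mean of the $u_i$ over $I_\ell$, and let $v=\frac1m\sum_\ell\bar u_\ell$. The $\bar u_\ell$ are orthogonal, and $\|\bar u_\ell\|^2=\|v\|^2=1+1/m$. The mean of the $h_i$ is
$$h(\xi)=\sum_{t=1}^K\Big[-A(w^{t-1})\big(6R+2\langle v,\xi^t\rangle\big)+\sum_\ell Q_\ell(\xi^t)+\Lambda(Z(Y^t),z^t)-10N(z^t)(2+\arctan w^t)\Big].$$

Let $\Gamma(x)=\chi(\|x\|)x/\|x\|$ on $\mathbb R^d$, where $\chi$ is smooth, concave, equal to the identity on $[0,R]$ and constant on $[2R,\infty)$. Then:

- $\|\Gamma(x)\|\le\min(\|x\|,2R)$;
- the first two derivatives of $\Gamma$ are bounded independently of $d$;
- $\Gamma'(x)x=\gamma\,\Gamma(x)$ for some $\gamma=\gamma(x)\in[0,1]$.

Given linear isometries $U_1,\dots,U_K:E\to\mathbb R^d$, define on $(\mathbb R^d)^K$
$$f_i(x)=\tfrac14\|x\|^2+h_i(\xi(x)),\qquad \xi^t(x)=U_t^\top\Gamma(x^t).$$

**Lemma 4.** Let $\varepsilon_0=1/12$. For suitable absolute $\rho$ and $R$, each $f_i$ is $O(m)$-smooth, $F(0)-\min F=O(K)$, and
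$$\|\nabla F(x)\|\le\varepsilon_0\quad\Longrightarrow\quad w^K(x)>1 .$$

*Proof.* Choose $\rho$ so that the two $O(\rho)$ gradient bounds above are at most $\varepsilon_0$. Note that $0\le6R+2\langle v,\xi^t\rangle\le12R$. Suppose $\|\nabla F(x)\|\le\varepsilon_0$.

*Boundedness.* The $\xi^t$-gradient of the $t$-th summand of $h$ is $O(1)$. The next summand contributes at most $12R|A'(w^t)w^t|=O(R)$ to $|\langle\nabla_{\xi^t}h,\xi^t\rangle|$. Therefore
$$\varepsilon_0\|x^t\|\ge\langle\nabla_{x^t}F,x^t\rangle\ge\tfrac12\|x^t\|^2-O(\|x^t\|+R).$$
Fix $R$ large enough that this forces $\|x^t\|<R$. Then $\Gamma$ is the identity near each $x^t$, and applying $U_t^\top$ to each block gives
$$\|\nabla h(\xi)+\xi/2\|\le\varepsilon_0. \tag{1}$$

We show that $w^{t-1}\ge1$ implies $w^t>1$. We drop the superscript $t$.

*Collect.* By the $(a,c)$-part of (1), the vector $e=(a,c)-4v$ has norm at most $4\varepsilon_0$. Let $e_{[\ell]}$ be its part in group $\ell$. The mean of the entries of $b_{[\ell]}$ is
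$$m\langle\bar u_\ell,\xi\rangle\ge4-\sqrt2\,m\|e_{[\ell]}\|.$$
This is below $3$ for at most $2k\|e\|^2\le k/4$ groups. All other groups have $\|P(b_{[\ell]})_+\|\ge1$, by Lemma 2.

*Select.* The $y$-part of (1) gives
$$\frac1k\sum_\ell\big\|\nabla_y\Lambda(P(b_{[\ell]}),Y_{[\ell]})+Y_{[\ell]}/2\big\|^2\le4\varepsilon_0^2 .$$
At most $k/4$ of these norms are $1/2$ or more. By Lemma 1(b), at least $k/2$ groups have $\|Y_{[\ell]}\|>1$.

*Encode.* Lemma 3 gives $\|Z(Y)_+\|\ge1$. Apply Lemma 1(b) to the $z$-part of (1), with $o=10(2+\arctan w)\nabla N$. We get $\|z_+\|>1$, hence $\|\tilde z\|\ge1/2$ and $N(z)\ge1/5$.

*Lock.* The next summand of $h$ is nonincreasing in $w$. If $w\le1$, then
$$-\partial_wh-\frac w2\ge\frac2{1+w^2}-\frac w2\ge\frac12,$$
which contradicts (1). So $w>1$, and induction gives $w^K>1$.

With $\rho$ and $R$ fixed, each summand of $h_i$ is $O(m)$-Lipschitz and $O(m)$-smooth on the region where all $\|\xi^t\|\le2R$. It remains $O(m)$-smooth after composition with $\Gamma$. Each summand involves only two consecutive blocks, so $f_i$ is $O(m)$-smooth.

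Finally, $F(0)\le0$ and $F(x)\ge\|x\|^2/4-(12R+44)K$. ∎

### 2.3 What one visit reveals

For $W\subseteq[n]$ and $i\notin W$, let $V(W,i)\subseteq E$ be spanned by:

- the vectors $u_j$ with $j\in W\cup\{i\}$;
- the coordinate directions $y_j$ with $j\in W$;
- the coordinate directions $z_{S,\pm}$ with $S\subseteq W$.

Put $\mathcal V(t,W,i)=E^{t-1}\times V(W,i)\times\{0\}^{K-t}$.

**Lemma 5.** There is $\delta\in(0,\frac12)$, depending only on $n$, with the following property. If $\mathcal V=\mathcal V(t,W,i)$, $\xi\in\mathcal V$, $\xi'\perp\mathcal V$ and $\|\xi'\|<\delta$, then $h_i(\xi+\xi')=h_i(\xi)$.

*Proof.* The summands before $t$ are unchanged. So is the first term of summand $t$, because $u_i\in V(W,i)$. We check its other three terms.

*Selectors.* Let $\ell\ne\ell(i)$. At $\xi$ we have $a_\ell=\sum_{j\in I_\ell}c_j$, and $c_j=0$ for $j\in I_\ell\setminus W$. Put $\beta=ma_\ell$. Then $b_j=\beta$ for $j\in I_\ell\setminus W$, and the selector's threshold $\lambda$ satisfies
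$$(m+1)\beta=\sum_{j\in I_\ell}b_j\le m\lambda+1 .$$
Since $\lambda\ge2$, we obtain $\lambda-\beta\ge1/(m+1)$.

The perturbation fixes $b_j$ and $Y_j$ for $j\in W$. For small $\delta$, the other $b_j$ stay below $\lambda$, so $p$, $\lambda$ and $\tau$ are unchanged. Thus $P_j$ is unchanged for $j\in W$. For $j\notin W$ we have $P_j<0$ and $|Y_j|\le m\delta$. By Lemma 1(c), $Q_\ell$ is unchanged.

*Encoder.* If $m\delta\le\theta$, then $Z_{S,\pm}$ and $z_{S,\pm}$ are unchanged for $S\subseteq W$. For $S\not\subseteq W$, both vanish at $\xi$ and are $O(m\delta)$ at $\xi+\xi'$, by Lemma 3. Lemma 1(c) applies again.

*Lock.* No set containing $i$ is contained in $W$. So $N_i=0$ at both points once $\delta\le\theta$.

In later summands the first term is zero, since the preceding $w$ has absolute value below $\delta$. The other three terms are handled as above with $W=\emptyset$. Those arguments did not use orthogonality to $u_i$. ∎

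### 2.4 Hiding and rescaling

Cut the sequence of visits into *segments*: a new segment begins at a visit whose index has already occurred in the current segment. No index repeats within a pass, so successive segments begin in different passes. Hence there are at most $K$ segments.

Suppose visit $s$ is to component $i$ and lies in segment $t$. Let $W$ be the set of earlier indices in that segment, and let $\Pi_s$ be the orthogonal projection onto $\mathcal V(t,W,i)$. These subspaces increase with $s$, and all are orthogonal to the direction $w^K$.

Draw the $U_t$ independently and uniformly, and put $U=\operatorname{diag}(U_1,\dots,U_K)$. Fix the method's random seed. In the *idealized run*, queries during visit $s$ are answered using the function
$$\tfrac14\|x\|^2+h_i(\Pi_s\xi(x)).$$
Treat the output as one more query in the last visit.

Fix a possible sequence of the first $s$ indices, which determines $\Pi_s$. The event that the idealized run follows this sequence is determined by $U\Pi_s$, and so are its queries through visit $s$. This holds by induction, because the subspaces increase.

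Given $U\Pi_s$, let $e$ be a unit vector in one block that is orthogonal to the range of $\Pi_s$. Then $Ue$ is uniform on the unit sphere of a subspace of dimension at least $d-D$. Each such query $x$ therefore satisfies
$$\mathbb E\big[\|(I-\Pi_s)\xi(x)\|^2\ \big|\ U\Pi_s\big]\le\frac{4R^2KD}{d-D}.$$

Distinct index sequences of the same length give disjoint events, and there are at most $nKq+1$ queries. By Markov's inequality, for large $d$ all queries satisfy $\|(I-\Pi_s)\xi(x)\|<\delta$ with probability at least $0.9$.

On that event, Lemma 5 shows that the true and idealized functions agree near each query, so the two runs coincide. The output then has $|w^K|<\delta$, and Lemma 4 gives $\|\nabla F(\hat x)\|>\varepsilon_0$. Averaging over the seed shows that some fixed $U$ has this property with probability at least $0.9$.

For general $n\ge8$, take $m=\lfloor n^{1/3}\rfloor$, multiply the $m^3$ components by $n/m^3\le8$, and add zero components. The components are now $Cm$-smooth and the gap is at most $CK$.

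Finally, replace $f_i(x)$ by
$$\frac{2\varepsilon\varsigma}{\varepsilon_0}f_i(x/\varsigma),\qquad \varsigma=\frac{2Cm\varepsilon}{\varepsilon_0L}.$$
The new components are $L$-smooth, and the gradient threshold becomes $2\varepsilon$. The gap is $O(Km\varepsilon^2/L)$, which is at most $\Delta$ when $c$ is small. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We use the recursive estimator of SARAH and SPIDER [18, 4], stopped when its sampling bias reaches the size of its fluctuations. Put $m=\lfloor n^{1/3}\rfloor$ and $\eta=1/(9L)$.

A round starts at a point $x_0$ and takes two passes. The first computes $v_0=\nabla F(x_0)$. In the second, let $B_1,\dots,B_{m-1}$ be the first consecutive batches of $m$ indices. Compute
$$x_{t+1}\in\operatorname{prox}_{\eta g}(x_t-\eta v_t)\quad(0\le t<m),$$
$$v_t=v_{t-1}+\frac1m\sum_{i\in B_t}\big(\nabla f_i(x_t)-\nabla f_i(x_{t-1})\big)\quad(1\le t<m).$$
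The rest of the pass is unused, and the next round starts at $x_m$. The proximal set is nonempty because $g\ge\inf\varphi-F$ and $\eta L<1$. The output is uniform among the $mT$ points produced in $T$ rounds.

Let $d_t=x_t-x_{t-1}$, $e_t=v_t-\nabla F(x_t)$ and $D=\sum_{t=1}^m\mathbb E\|d_t\|^2$.

Condition on the batches before $B_t$. The gradient differences are then fixed vectors of norm at most $L\|d_t\|$, and $B_t$ is a uniform $m$-subset of the unused indices. At most $m^2$ indices have been used. So the increment $e_t-e_{t-1}$ has:

- conditional mean of norm at most $2(m^2/n)L\|d_t\|\le2L\|d_t\|/m$;
- conditional variance at most $L^2\|d_t\|^2/m$.

Splitting $e_t$ into a martingale and the sum of these means gives
$$(\mathbb E\|e_t\|^2)^{1/2}\le L\sqrt{D/m}+\frac{2L}m\sqrt{mD},\qquad\text{so}\qquad\sum_{t<m}\mathbb E\|e_t\|^2\le9L^2D. \tag{2}$$

The definition of the proximal step and smoothness give
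$$\varphi(x_{t+1})\le\varphi(x_t)-4L\|d_{t+1}\|^2+\|e_t\|\,\|d_{t+1}\|.$$
By (2) and Cauchy–Schwarz, $\mathbb E\varphi(x_m)\le\mathbb E\varphi(x_0)-LD$.

The vector $\nabla F(x_{t+1})-v_t-d_{t+1}/\eta$ lies in $\hat\partial\varphi(x_{t+1})$ and has norm at most $10L\|d_{t+1}\|+\|e_t\|$. Hence
$$\sum_{t=1}^m\mathbb E\operatorname{dist}\big(0,\hat\partial\varphi(x_t)\big)^2\le169L^2D\le169L\,\mathbb E[\varphi(x_0)-\varphi(x_m)].$$
Summing over rounds proves the theorem. ∎

## 4. Convex components

For convex components, gradient steps do not amplify the effect of a single visit. This rules out the mechanism of Section 2. We use the exchange argument of Nagaraj, Jain and Netrapalli [19] in the following second-moment form.

**Lemma 6.** Let $\pi$ be a uniform permutation, let $0\le k<n$, and put $i=\pi_{k+1}$. Let $X$ be a function of $\pi_1,\dots,\pi_k$, and let $X^j$ be its value after exchanging $\pi_j$ and $\pi_{k+1}$. Suppose
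$$\frac1n\sum_{j=1}^n\mathbb E\|X-X^j\|^2\le\delta^2.$$
Let $h_1,\dots,h_n$ be $L$-smooth with mean $h$, and put $\gamma^2=\mathbb E\|\nabla h_i(X)\|^2$. Then
$$|\mathbb Eh(X)-\mathbb Eh_i(X)|\le\gamma\delta+L\delta^2/2,\qquad\mathbb E\|\nabla h(X)\|^2\le(\gamma+L\delta)^2 .$$
All objects may also depend on randomness independent of $\pi$.

*Proof.* The pairs $(\pi_j,X)$ and $(i,X^j)$ have the same law. Thus
$$\mathbb Eh(X)=\frac1n\sum_j\mathbb Eh_i(X^j),\qquad\mathbb E\|\nabla h(X)\|^2\le\frac1n\sum_j\mathbb E\|\nabla h_i(X^j)\|^2 .$$
Now use smoothness at $X$ and Cauchy–Schwarz. ∎

Throughout this section $i=\pi_{k+1}$, and $[X_k]$ denotes the pass average $\frac1n\sum_{k=0}^{n-1}\mathbb EX_k$.

### 4.1 Proof of Theorem 3

We run the iteration of MiG [20] with reshuffling. Start with $y=u_0$ equal to the initial point. Round $s=0,1,\dots$ uses $\beta=2/(s+4)$ and $\eta=1/(28\beta L)$.

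The first pass computes $\nabla F(y)$. The second computes
$$x_k=(1-\beta)y+\beta u_k,\qquad G_k=\nabla f_i(x_k)-\nabla f_i(y),$$
$$u_{k+1}=\operatorname{prox}_{\eta g}\big(u_k-\eta(G_k+\nabla F(y))\big).$$
The next round starts from $y^+=\frac1n\sum_{k=1}^nx_k$ and $u_0^+=u_n$. The output is the last $y$.

Let $h_j(x)=f_j(x)-f_j(y)-\langle\nabla f_j(y),x-y\rangle$, let $h$ be their mean, and put $\psi=\varphi-h$. Then $\psi$ is convex and $G_k=\nabla h_i(x_k)$. Write $\sigma^2=[\|G_k\|^2]$.

*Stability.* Each update of $u$ is nonexpansive, since $\eta\beta L\le2$. For $j\le k$ it follows that
$$\|x_k-x_k^j\|\le\beta\eta\,\|\nabla h_{\pi_j}(x_{j-1})-\nabla h_{\pi_{k+1}}(x_{j-1})\|. \tag{3}$$
Both gradients on the right have the law of $G_{j-1}$. So Lemma 6 applies with $\delta=2\beta\eta\sigma$, and $L\delta=\sigma/14$.

*One step.* Put $d=u_{k+1}-u_k$ and $R_k=\|u_k-x^*\|^2$. The proximal step gives
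$$\psi(u_{k+1})-\psi(x^*)+\langle G_k,u_{k+1}-x^*\rangle\le\frac{R_k-R_{k+1}-\|d\|^2}{2\eta}.$$
We have $u_k-x^*=(x_k-x^*)+\frac{1-\beta}\beta(x_k-y)$. Smooth convexity gives $\langle G_k,x_k-y\rangle\ge h_i(x_k)+\|G_k\|^2/(2L)$. Since $\beta\le1/2$, we obtain
$$\langle G_k,u_k-x^*\rangle\ge h_i(x_k)/\beta-h_i(x^*)+7\eta\|G_k\|^2 .$$
Smoothness and Young's inequality give
$$\frac{h(x_{k+1})}\beta\le\frac{h(x_k)}\beta+\langle G_k,d\rangle+\eta\|\nabla h(x_k)-G_k\|^2+\frac{\|d\|^2}{2\eta}.$$
Combining these three inequalities,
$$\psi(u_{k+1})+\frac{h(x_{k+1})}\beta-\psi(x^*)-h_i(x^*)\le\frac{R_k-R_{k+1}}{2\eta}+\frac{h(x_k)-h_i(x_k)}\beta+\eta\|\nabla h(x_k)-G_k\|^2-7\eta\|G_k\|^2 .$$
By Lemma 6, the pass average of the last three terms is at most
$$\eta\sigma^2\big(2+\tfrac1{14}+(2+\tfrac1{14})^2-7\big)\le0 .$$

*Summation.* We have $\mathbb Eh_i(x^*)=\mathbb Eh(x^*)$, and convexity of $\psi$ gives
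$$\varphi(x_{k+1})\le(1-\beta)\varphi(y)+\beta\psi(u_{k+1})+h(x_{k+1}).$$
Therefore
$$\mathbb E\varphi(y^+)-\varphi^*\le(1-\beta)(\mathbb E\varphi(y)-\varphi^*)+\frac{14L\beta^2}n\,\mathbb E(R_0-R_n).$$
Divide by $\beta^2$ and telescope over rounds, using $(1-\beta)/\beta^2=(s+2)(s+4)/4\le(s+3)^2/4$. This gives the stated bound.

Under strong convexity, $T$ rounds multiply the expected gap by at most $(8+112\kappa/n)/(T+3)^2$. So $O(1+\sqrt{\kappa/n})$ rounds halve it. ∎

### 4.2 Proof of Theorem 4

*Normalization.* Replace $f_j(x)$ by
$$\alpha\big(f_j(x^*+x)-f_j(x^*)-\langle\nabla f_j(x^*),x\rangle\big),$$
and $s_j$ by $s_j-x^*+\alpha\nabla f_j(x^*)$. We may then assume $\alpha=1$, $x^*=0$, $L\le cn$ and $f_j\ge f_j(0)=0$. In particular $\|\nabla f_j\|^2\le2Lf_j$. The new $\mu$ is the old $\alpha\mu$.

Consider a pass that starts with mean $z_0$. Using the table at the start of the pass, put $a_j=s_j-z_0$ and $h_j=f_j+\langle a_j,\cdot\rangle$. The $h_j$ have mean $F$. Each table entry is replaced exactly once, so
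$$z_{k+1}=z_k+\tfrac1n(z_k-z_0-G_k),\qquad G_k=\nabla h_i(z_k).$$

The term $z_k-z_0$ acts as momentum. To control it, we introduce a moving average used only in the analysis:
$$w_k=10(1+k/n),\qquad e_k=z_k-p_k,\qquad v_k=w_ke_k,\qquad p_{k+1}=p_k+v_k/n .$$
Initially $p=0$, and $p$ is carried from each pass to the next. Take $n\ge20$, so that $p_{k+1}$ is a convex combination of $p_k$ and $z_k$. Define
$$\Phi=[F(z_k)],\qquad\Phi'=[F(p_k)],\qquad M=[\|z_k-z_0\|^2],\qquad V=[\|v_k\|^2],$$
$$\sigma^2=[\|G_k\|^2],\qquad A=\frac1n\sum_j\mathbb E\|a_j\|^2,\qquad\mathcal E=\frac{A+M+V}n+c(\Phi+\Phi').$$
A superscript $+$ refers to the next pass. The constants in $O(\cdot)$ do not depend on the small constant $c$.

*Bias.* Each update of $z$ is $(1+1/n)$-Lipschitz. As in (3), Lemma 6 applies to $X=z_k$ with $\delta=6\sigma/n$. It applies to $X=p_k$ with the same $\delta$, because $p_k$ is a fixed convex combination of $p_0,z_0,\dots,z_{k-1}$.

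Apply the lemma first to the $f_j$, with $\gamma^2=\mathbb E\|\nabla f_i(X)\|^2$. It gives $\gamma^2\le2L(\mathbb EF(X)+\gamma\delta+L\delta^2/2)$, hence
$$\mathbb E\|\nabla f_i(X)\|^2\le4L\,\mathbb EF(X)+216c^2\sigma^2. \tag{4}$$
For small $c$, it follows that $\sigma^2=O(A+L\Phi)$. Applying the lemma to the $h_j$ now gives
$$\frac1n\sum_k|\mathbb Eh_i(X_k)-\mathbb EF(X_k)|=O(\mathcal E)\qquad\text{for }X_k=z_k\text{ and for }X_k=p_k. \tag{5}$$

*Distance.* Put $d_k=\mathbb E\|z_k\|^2-\mathbb E\|z_0\|^2$. Expanding the update gives
$$d_{k+1}=(1+\tfrac1n)d_k+\tfrac1n\mathbb E\big(\|z_k-z_0\|^2-2\langle G_k,z_k\rangle\big)+\tfrac1{n^2}\mathbb E\|z_k-z_0-G_k\|^2 .$$
Use $\langle G_k,z_k\rangle\ge h_i(z_k)$, the bound (5), and $1\le(1+1/n)^j\le3$ for $0\le j\le n$. We obtain
$$\mathbb E\|z_n\|^2\le\mathbb E\|z_0\|^2+3M-2\Phi+O(\mathcal E). \tag{6}$$

*Momentum.* Let $J_k=F(p_k)+w_k\|e_k\|^2/2$. By convexity of $F$ and expansion of the square,
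$$n(J_{k+1}-J_k)\le w_k\big(F(z_k)-F(p_k)\big)+\langle v_k,z_k-z_0-G_k-v_k\rangle+10\|e_k\|^2+O(\tfrac1n)\|z_k-z_0-G_k-v_k\|^2 .$$
Convexity also gives $\langle v_k,G_k\rangle\ge w_k(h_i(z_k)-h_i(p_k))$. With (5), this yields
$$\mathbb E(J_n-J_0)\le[\langle v_k,z_k-z_0\rangle]-\tfrac9{10}V+O(\mathcal E).$$

Now write
$$z_k-z_0=e_k-e_0+\frac1n\sum_{j<k}v_j.$$
The three parts contribute at most $V/10$, then $V/10+\frac52\mathbb E\|e_0\|^2$, then $V/2$ to $[\langle v_k,z_k-z_0\rangle]$. The last bound uses $\sum_{j<k}\langle v_j,v_k\rangle\le\frac12\|\sum_kv_k\|^2$.

Set $J=\mathbb E(F(p_0)+10\|e_0\|^2)$. Then $J^+=\mathbb EJ_n$ and $\mathbb EJ_0=J-5\mathbb E\|e_0\|^2$. Hence
$$J^+\le J-\tfrac15V-\tfrac52\mathbb E\|e_0\|^2+O(\mathcal E). \tag{7}$$
The same decomposition shows that $M=O(V+\mathbb E\|e_0\|^2)$.

*Moving average.* We have $F(p_{k+1})\le(1-\frac{10}n)F(p_k)+\frac{20}nF(z_k)$. Summing this inequality bounds $\mathbb EF(p_n)$ by $\mathbb EF(p_0)-10\Phi'+20\Phi$. Iterating it gives the bound $e^{-10}\mathbb EF(p_0)+20\Phi$. Averaging the two,
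$$\mathbb EF(p_n)\le\tfrac23\mathbb EF(p_0)-5\Phi'+20\Phi. \tag{8}$$

*Table.* The new entries are $z_k-\nabla f_i(z_k)$. Their variance is at most their mean squared distance from $z_0$. By (4), for small $c$,
$$A^+\le A/2+O(M+L\Phi). \tag{9}$$

*Conclusion.* Set
$$\Psi=\mathbb E\|z_0\|^2+C_1J+\tfrac1{20}\mathbb EF(p_0)+C_2A/n,$$
and add (6)–(9) with these weights. Choose the constants in this order:

1. Take $C_1$ large enough to absorb $3M$ with room to spare.
2. Take $C_2$ large enough to absorb the $A/n$ terms in the errors.
3. Take $c$ and $1/n_0$ small enough to absorb the remaining errors.

For an absolute $c_1>0$, this gives
$$\Psi^+\le\Psi-c_1\Theta,\qquad\Theta=\Phi+M+\mathbb E\|e_0\|^2+\mathbb EF(p_0)+A/n .$$
Quadratic growth gives $\mathbb E\|z_0\|^2\le2M+4\Phi/\mu$. Hence $\Psi=O((1+1/\mu)\Theta)$, and
$$\Psi^+\le(1-c'\min(1,\mu))\Psi.$$
Initially $p=0$, so $\Psi=O(\frac1n\sum_j\|s_j\|^2)$. Undoing the normalization proves the theorem. ∎

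## 5. Scope and open questions

Theorem 1 concerns dimension-free complexity, and its instance has dimension exponential in $n$. Whether polynomial dimension suffices is open. The theorem counts complete passes, so it does not restrict methods that abandon a permutation early and redraw it.

Theorem 4 assumes $g=0$. Composite problems are covered by Theorems 2 and 3, but we have not proved the large-stepsize result for proximal Finito/MISO itself.

## References

1. P. Latafat, A. Themelis, P. Patrinos. Block-coordinate and incremental aggregated proximal gradient methods for nonsmooth nonconvex problems. arXiv, 2019.
2. A. Defazio, T. Caetano, J. Domke. Finito: a faster, permutable incremental gradient method for big data problems. ICML, 2014.
3. J. Mairal. Incremental majorization-minimization optimization with application to large-scale machine learning. SIAM J. Optim., 2015.
4. C. Fang, C. J. Li, Z. Lin, T. Zhang. SPIDER: near-optimal non-convex optimization via stochastic path-integrated differential estimator. NeurIPS, 2018.
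5. Y. Peng, Z. Tang, W. Jia. Dense weak hiding: closing complexity gaps in nonconvex and PL finite-sum optimization under individual smoothness. arXiv:2609.00045.
6. G. Malinovsky, A. Sailanbayev, P. Richtárik. Random reshuffling with variance reduction: new analysis and better rates. UAI, 2023.
7. D. Medyakov, G. Molodtsov, S. Chezhegov, A. Rebrikov, A. Beznosikov. Variance reduction methods do not need to compute full gradients: improved efficiency through shuffling. arXiv:2502.14648.
8. I. Safran, O. Shamir. How good is SGD with random shuffling? COLT, 2020.
9. Z. Liu. Random reshuffling for smooth convex optimization: dominates stochastic gradient descent. arXiv:2611.07406.
10. X. Qian, A. Sailanbayev, K. Mishchenko, P. Richtárik. MISO is making a comeback with better proofs and rates. arXiv:1906.01474.
11. Z. Allen-Zhu. Katyusha: the first direct acceleration of stochastic gradient methods. STOC, 2017.
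12. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS, 2016.
13. A. Mokhtari, M. Gürbüzbalaban, A. Ribeiro. Surpassing gradient descent provably: a cyclic incremental method with linear convergence rate. SIAM J. Optim., 2018.
14. X. Huang, K. Yuan, X. Mao, W. Yin. Improved analysis and rates for variance reduction under without-replacement sampling orders. NeurIPS, 2021.
15. O. Shamir. Without-replacement sampling for stochastic gradient methods. NeurIPS, 2016.
16. X. Li, R. Sun. Tight complexity of randomly permuted coordinate descent. arXiv:2612.09654.
17. Y. Carmon, J. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. Math. Program., 2020.
18. L. Nguyen, J. Liu, K. Scheinberg, M. Takáč. SARAH: a novel method for machine learning problems using stochastic recursive gradient. ICML, 2017.
19. D. Nagaraj, P. Jain, P. Netrapalli. SGD without replacement: sharper rates for general smooth convex functions. ICML, 2019.
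20. K. Zhou, F. Shang, J. Cheng. A simple stochastic variance reduced algorithm with fast convergence rates. ICML, 2018.
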